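\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title[Gaussian posets]{Gaussian posets and Dynkin diagrams of type $E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is conjectured that every connected Gaussian poset is minuscule. We prove that a connected Gaussian poset is a rectangle, a shifted staircase or a double-tailed diamond, unless it has both a lower ideal and an upper ideal whose Hasse diagrams are Dynkin diagrams of type $E$. The proof analyzes the multiple zeros of the $q$-order polynomial, one rank at a time.
\end{abstract}

\maketitle

\section{Introduction}

Minuscule posets arise from the abelian $\mathbb Z$-gradings of simple Lie algebras, and their bounded $P$-partitions are counted by a product formula. Dong and Weng \cite{DW} used this formula to prove Panyushev's $\caM$-polynomial conjecture \cite{Pa}. They also found that it fails for the seven exceptional posets met in their proof. An old question of Stanley asks whether it fails for \emph{every} connected poset which is not minuscule. We study this question by means of
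\begin{itemize}
\item[$\bullet$] the zeros of the $q$-order polynomial;
\item[$\bullet$] matching polynomials of signed graphs;
\item[$\bullet$] the action of root vectors on minuscule representations.
\end{itemize}

Let us fix the notation. For a finite poset $P$, put $\caM_P(q)=\sum_I q^{|I|}$, the sum being over the lower ideals. One calls $P$ \emph{Gaussian} if there are positive integers $h_1,\dots,h_{|P|}$ such that
\begin{equation}\label{gauss}
\caM_{[m]\times P}(q)=\prod_i\frac{1-q^{m+h_i}}{1-q^{h_i}}\qquad\text{for all } m\geq 0 .
\end{equation}
A connected Gaussian poset is graded, and the $h_i$ are the ranks of its elements, counted from $1$; see \cite{St1} and \cite[Exercise 3.172]{St2}. The dual of a Gaussian poset is Gaussian.

Proctor \cite{Pr} proved that minuscule posets are Gaussian. The connected ones are two exceptional posets and the three \emph{classical} families
$$
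[a]\times[b],\qquad H_n=\{(s,t)\mid 1\le s\le t\le n\},\qquad K_n=[n]\oplus([1]\sqcup[1])\oplus[n],
$$
called rectangles, staircases and double-tailed diamonds. The converse statement is recorded in \cite[Remark 7.2]{RS}.

\medskip
\noindent\textbf{The Gaussian poset conjecture.} \emph{Every connected Gaussian poset is minuscule.}
\medskip

Put $Y(a;b,c)=[a]\oplus([b]\sqcup[c])$. A lower ideal is \emph{of type $E$} if it is isomorphic to $Y(2;2,2)$ or to $Y(a;1,2)$ with $a\ge3$. Its Hasse diagram is then $E_6$ or $E_{a+3}$, respectively. Upper ideals of type $E$ are defined dually. Our main result is the following.

\begin{thm}\label{main}
For a finite connected poset $P$, the following are equivalent:
\begin{itemize}
\item[a)] $P$ is a classical minuscule poset;
\item[b)] $P$ is Gaussian and has no lower ideal of type $E$;
\item[c)] $P$ is Gaussian and has no upper ideal of type $E$.
\end{itemize}
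\end{thm}

Nothing is assumed about the number of minimal elements, the width, or the shape of $P$ above these small ideals. We do not prove the whole conjecture. What remains is to show that the two exceptional minuscule posets are the only connected Gaussian posets with ideals of type $E$ at both ends.

Our starting point holds for all Gaussian posets. Write $P_j$ for the $j$-th rank level. For distinct $a,b\in P_j$, let $h(a,b)$ be the number of their common upper covers minus the number of their common lower covers. Let $\Gamma_j$ be the graph on $P_j$ whose edges are the pairs with $h\neq0$. Its \emph{matching polynomial} is $\mu(\Gamma_j)=\sum_{A}\prod_{e\in A}h(e)W$, where $A$ runs over the matchings.

\begin{thm}\label{match}
In a connected Gaussian poset, every element has at most two upper and at most two lower covers, and every component of every $\Gamma_j$ has matching polynomial $1$.
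\end{thm}

The interpolation in Section 2 is a form of Stanley's reciprocity for $P$-partitions; compare the $q$-Ehrhart polynomials of \cite{Ch} and the $q$-integrals of \cite{KS}. The use of rank parity in Section 3 is familiar from toggle groups \cite{SW}. The word ``neck'' is borrowed from the theory of $d$-complete posets \cite{PS}.

Section 2 sets up the expansions and proves Theorem \ref{match}. Section 3 gives a vanishing theorem for minuscule posets. In Sections 4--6 we assume that $P$ agrees with a union of classical posets up to rank $k$, and we determine rank $k+1$ from the zeros attached to various ranks $j\le k$. Theorem \ref{main} is deduced in Section 7.

\section{Preliminary results}

Let $P$ be graded, with rank function $r$. Put $\dn x=\{v\mid v\le x\}$. An element is a \emph{single} or a \emph{double} if it has exactly one or exactly two lower covers. Two elements are \emph{neighbours} if they have a common lower cover.

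Consider the chain of \emph{states}
$$
\bar0<\bar1<\bar2<\cdots<2<1<0 .
$$
A \emph{configuration} is an order-preserving map from $P$ to this chain. An element $x$ has weight $q^n$ in state $n$, and weight $-zq^{r(x)+n}$ in state $\bar n$. Let $Z_P(z)$ be the total weight of all configurations. It is a polynomial in $z$.

\begin{lemma}\label{interp}
We have $Z_P(q^m)=\caM_{[m]\times P}(q)$.
\end{lemma}
\begin{proof}
On the space with basis the lower ideals, put $\zeta(x)I=\sum_{I'\supseteq I}x^{|I'\setminus I|}I'$. The operator $\zeta(x)^{-1}$ adds an antichain $A$ with weight $(-x)^{|A|}$. Now $\caM_{[m]\times P}(q)$ is the coefficient of $P$ in $\zeta(1)\zeta(q)\cdots\zeta(q^m)\emptyset$. For $z=q^m$, this product of operators equals
$$
\big(\zeta(1)\zeta(q)\zeta(q^2)\cdots\big)\big(\cdots\zeta(zq^2)^{-1}\zeta(zq)^{-1}\big).
$$
Give $x$ the state $n$ if it is added by $\zeta(q^n)$, and the state $\bar n$ if it is added by $\zeta(zq^{r(x)+n})^{-1}$.
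\end{proof}

Fix a rank $j$, and call the elements of $P_j$ \emph{sites}. Put
$$
u=-zq^j,\qquad \ep=1+u,\qquad w=1/\ep .
$$
The \emph{level} $\ell(x)$ is $n+(j-r(x))_+$ in state $n$, and $n+(r(x)-j)_+$ in state $\bar n$. An element of positive level is \emph{excited}. The \emph{cost} of a configuration is the sum of its levels. Put
$$
\Phi_P=Z_P\cdot\big((1-q)w\big)^{|P_j|}\prod_{r(x)<j}u^{-1}q^{j-r(x)}\ \in\ 1+q\,\mathbb Z((\ep))[[q]] .
$$
A configuration contributes $q^{\rm cost}((1-q)w)^{|P_j|}$, times $u$ for each barred element of rank $\ge j$, times $u^{-1}$ for each unbarred element of rank $<j$. Turning $P$ upside down exchanges barred with unbarred states, and $u$ with $u^{-1}$.

We write $\langle c,N\rangle$ for the coefficient of $q^cw^N$. A \emph{pole} means a pole at $\ep=0$. By \eqref{gauss}, if $P$ is Gaussian then $\Phi_P$ has no pole:
\begin{equation}\label{nopole}
\langle c,N\rangle=0\qquad\text{for all } N\ge1 .
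\end{equation}

Now fix all the levels. Consider an edge $xy$ of the Hasse diagram, with $x$ the end nearer to rank $j$. Direct it $x\to y$ if $\ell(x)<\ell(y)$, and $y\to x$ otherwise.

\begin{lemma}\label{sink}
The configurations with given levels contribute either $0$ or
$$
\pm q^{\rm cost}(1-q)^{|P_j|}\,w^{\#{\rm sites}-\#{\rm sinks}}\,(1+O(\ep)).
$$
\end{lemma}
\begin{proof}
Above rank $j$, the order condition on an edge $x\to y$ says exactly that $x$ is barred. On an edge $y\to x$ it says exactly that $y$ is unbarred. Below rank $j$ the bars are exchanged. Thus every non-sink has its bar prescribed, possibly inconsistently. Every sink is free, and gives a factor $\ep$ or $\ep/u$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{match}.}
Put $t=1-w$. The coefficient of $q$ in $\Phi_P$ is $\sum_x t^{d(x)}/w+\sum_{x'}w^{d(x')}/t$. Here $x\in P_{j+1}$, $x'\in P_{j-1}$, and $d$ counts the adjacent sites. This is bounded as $w\to\infty$, so
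$$
\sum_x(t+\dots+t^{d(x)-1})+\sum_{x'}(w+\dots+w^{d(x')-1})
$$
is constant. Each summand is convex for $0<w<1$, and strictly so if $d\ge3$. Hence $d\le2$.

A \emph{piece} is a connected component of the set formed by the excited elements and their adjacent sites. A piece with $e$ excited non-sites has at most $e+1$ sites, and it has a sink. So its pole order is at most its cost. Equality holds only for one element of level $1$ adjacent to two sites. Such a piece has weight $+qw$ above rank $j$ and $-qw$ below. Therefore $\sum_N\langle N,N\rangle W^N=\mu(\Gamma_j)$, and $\mu(\Gamma_j)=1$ by \eqref{nopole}. Finally, $\mu$ is a polynomial and is multiplicative over components. \hfill\qed

\medskip
Call $y$ a \emph{junction} if it lies above two minimal elements, and put $c(y)=\sum_{v\le y}(r(v)-1)$.

\begin{lemma}\label{rankone}
In a connected Gaussian poset, $\sum_y(-1)^{|\dn y|}=0$, where $y$ runs over the junctions with the least value of $c(y)$.
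\end{lemma}
\begin{proof}
Take $j=1$. If a level function gives a pole, then directed paths from two minimal elements end at the same sink. One of these paths enters a junction $y$ by an upward step, so $\ell(y)\ge r(y)-1$. It follows that $\ell\ge r-1$ on $\dn y$, and the cost is at least $c(y)$. A cheapest junction lies above exactly two minimal elements. The level function equal to $r-1$ on $\dn y$ and to $0$ elsewhere then contributes $(-1)^{|\dn y|-1}q^{c(y)}w$.
\end{proof}

\section{A vanishing theorem for minuscule posets}

Call $x$ a \emph{first-row} element if $\dn x$ is a chain. A \emph{neck} is a single which covers a double. The classical posets have the following evident properties.
\begin{itemize}
\item[(C1)] Two elements have a common upper cover exactly when they are neighbours, and their common covers $x$ (above) and $x'$ (below) are unique. We call this a \emph{diamond}. Each rank level is a path of neighbours whose interior elements are doubles.
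\item[(C2)] In a diamond, the number of singles covering $x$ equals the number of elements whose only upper cover is $x'$. This number is $1$ for $x=(s,s+1)$ in $H_n$ with $s\ge2$, and for the double of $K_n$ with $n\geq2$. Otherwise it is $0$.
\item[(C3)] A single is a first-row element, a neck $(s,s)$ of $H_n$ with $s\ge3$, or an element of $K_n$ above the double.
\end{itemize}

Let $M$ be a connected minuscule poset with $h-1$ ranks. We recall the following from \cite{Pr, Stem}. The elements of $M$ are colored by the nodes of a simply-laced Dynkin diagram. The lower ideals form a basis of the minuscule representation, and the Chevalley generator $f_c$ adds an element of color $c$. Let $c_0$ be the color of the least element. Since $c_0$ has coefficient $1$ in the highest root, a root vector adds at most one element of color $c_0$.

Let $\delta(c)$ be the distance from $c$ to $c_0$. For $x$ of color $c$, put $b(x)=(r(x)+\delta(c)+1)/2$. In a rectangle or a staircase we have $b(s,t)=\max(s,t)$, except that $b(s,s)=s+1$ in $H_n$ for even $s$. Let $\omega(j)$ be the number of elements of color $c_0$ and rank less than $2j$. By inspection, $\omega(j)\ge|M_j|$.

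Write $\pi(x)\ge n$ if $x$ is in none of the states $0,\dots,n-1$. This condition is \emph{free} if $n\le b(x)-j$.

\begin{thm}\label{vanish}
Let $j\le h/2$. The total weight of the configurations on $M$ which satisfy a given Boolean combination of free conditions is divisible by $\ep^{\omega(j)}$.
\end{thm}
\begin{proof}
Put $\kappa=q^{1/2}$. Add $x$ at the barred time $s=r(x)+2n$ if it has state $\bar n$, and at the unbarred time $\sigma=r(x)-2n$ if it has state $n$. Barred times come first. Up to a power of $\kappa$, the sum $Z_M$ is the coefficient of $M$ in $G_+G_-\emptyset$, where
$$
G_-=\prod_{s>\delta(c)}(1-z\kappa^sf_c),\qquad G_+=\prod_{\sigma<h}(1+\kappa^{-\sigma}f_c).
$$
Here $s\equiv\sigma\equiv\delta(c)+1\pmod 2$, and later factors stand to the left.

Generators of non-adjacent colors commute. Hence $G_+=G'G''$, where $G''$ consists of the factors with $\sigma+\delta(c)<2j$. At $z=q^{-j}$, the substitution $\sigma=2j-s$ shows that $G''G_-=1$. So $G''G_-=\exp L$, where $L$ is a combination of root vectors with coefficients divisible by $\ep$.

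In any configuration, $x$ is added no later than the unbarred time $r(x)$. Thus $G'$ cannot add any of the $\omega(j)$ elements counted above. They are added by $\exp L$, which requires at least $\omega(j)$ factors $L$.

The condition $\pi(x)\ge n$ is imposed by inserting a projection after the factor with the color $c$ of $x$ and the time $r(x)-2n$. This projection commutes with the other colors. It can be moved into $G'$ as soon as $r(x)-2n+2+\delta(c)\ge 2j$, that is, when the condition is free.
\end{proof}

Write $\Pr(E)$ for the contribution of an event $E$ to $\Phi_M$, divided by $\Phi_M$.

\begin{lemma}\label{simple}
For any $j$ and any $x$ with $r(x)>j$, the series $\Pr(x\text{ is excited})$ has at most a simple pole modulo $q^7$.
\end{lemma}
\begin{proof}
Let $B$ count the elements $\ge x$ of the color of $x$ which have been added by the unbarred time $r(x)-2$. The indicator of our event is $B-\binom B2+\binom B3-\cdots$. If $B\ge2$, the next element $x^+$ of that color has $\pi(x^+)\ge2$. This costs at least $7$, because the interval $[x,x^+]$ has at least four elements.

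Up to a constant, $B$ is a Cartan element inserted in $G_+G_-$. Suppose that $j\le h/2$. If the insertion falls in $G''G_-$, then moving it to the right conjugates it into a Borel subalgebra, so it adds at most one element of color $c_0$. The order of vanishing thus drops by at most one. If $j>h/2$, turn $M$ upside down. Then $B$ becomes a count at a barred time, and the same argument applies.
\end{proof}

\section{Expansions near the first unknown rank}

In Sections 4--6, $P$ is connected and Gaussian with more than $k$ ranks. We assume that $P_{\le k}=M_{\le k}$, where $M$ is a disjoint union of classical posets. The components of $P_{\le k}$ are called \emph{branches}. A double of rank $k+1$ is a \emph{bridge} if its lower covers are not neighbours. A bridge inside one branch is a \emph{twist}. Two common upper covers of two neighbours are \emph{twins}.

\subsection{Comparison with $M$}
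Let $j<k$, and let $N\supseteq P_{\le j+1}$ be a common lower ideal of $P$ and $M$. By inclusion and exclusion, $\Phi_P$ is a sum of \emph{terms} indexed by pairs $(S,S')$. Here $S$ is the set of excited elements of $P\setminus N$, and $S'\subseteq\min(M\setminus N)$. The term is $(-1)^{|S'|}$ times the weight of those configurations on $M\cup S$ in which all of $S\cup S'$ is excited. The empty term is $\Phi_M$. In this section we divide by $\Phi_M$, which preserves \eqref{nopole}.

Let $J$ be the set of elements of rank $>j$ lying weakly below $S\cup S'$. Suppose that $J$ lies over $s$ sites, and put $n(J)=s-|J\cap P_{j+1}|$. An element is \emph{inner} if all the sites comparable with it are among these $s$ sites.

\begin{lemma}\label{terms}
\begin{itemize}
\item[a)] Fix the levels of the inner elements. The sum over the other elements has no pole modulo $q^3$. If the inner sites have level $0$, it has at most a simple pole modulo $q^4$.
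\item[b)] If $s\le2$, the term has at most a simple pole modulo $q^{|J|+3}$. If moreover $n(J)\le0$, this holds modulo $q^{|J|+4}$.
\item[c)] The term begins with $(-1)^{s+|S'|}q^{|J|}w^{n(J)}$. At the next power of $q$ its pole order is at most $n(J)+1$, and the coefficient of $w^{n(J)+1}$ is $(-1)^{s+|S'|}(t_J-s_J)$. Here $t_J$ counts the doubles of rank $j+2$ in $J$, and $s_J$ counts the sites with two covers in $J$.
\end{itemize}
\end{lemma}
\begin{proof}
For a site $a$, let $F_a,U_a,I_a$ be the indicators of the state $\bar0$, the state $0$, and the other states. The site weights sum to $1$, and we treat them as probabilities. A polynomial in the $\ep F_a$ and $I_a$ with coefficients in $\mathbb Z[[\ep]]$ has an expectation without pole. Call such a polynomial regular.

To first order in $q$, an element adjacent only to the site $a$ contributes $\ep F_a+I_a$ or $(\ep/u)U_a+I_a$. The top and the bottom of a diamond on the sites $a,b$ contribute together
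\begin{equation}\label{diamond}
\ep F_aF_b+(\ep/u)U_aU_b+I_a(F_b+U_b)+I_b(F_a+U_a)+2I_aI_b .
\end{equation}
These expressions are regular, since $F+U+I=1$.

At second order the free sites have level $0$. The new contributions come from a diamond top or bottom of level $2$, and from singles attached to diamonds. By (C1) and (C2), the multiples of $\ep F_aF_b$ and of $(\ep/u)U_aU_b$ again have equal coefficients. An element covering an inner element and an outer one involves at most one new site, and gives a regular factor.

At third order, the only pieces in $M$ with a double pole consist of an excited site and two diamond tops or bottoms. They cancel by \eqref{diamond}. This proves a). Part b) follows from a) and Lemma \ref{sink}.

For c), give level $1$ to all of $J$. The sinks are then the elements of $J\cap P_{j+1}$ and the outer sites. One further unit of cost can merge two sinks in two ways. We may raise a double of rank $j+2$, which keeps the sign, or raise a site with two covers in $J$, which changes it.
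\end{proof}

We record some constants, modulo $\ep$. The expectation of \eqref{diamond} is $-3$. It is $-1$ if one of the two sites is frozen at level $0$, and $0$ if both are. For an element adjacent to a single site, the values are $-1$ and $0$. Therefore:
\begin{itemize}
\item[(F)] Freezing an interval of sites at level $0$ multiplies a term by $1+q(3d+m)+O(q^2)$. Here $d$ counts the diamonds inside the interval, and $m$ counts the remaining covering relations at its sites.
\end{itemize}

\subsection{Orders at most four}
A \emph{swap} is the following event in a staircase branch. The double $(s,s+1)$ of rank $k$ is covered by no single, while its neighbour $(s-1,s+2)$ is covered by exactly one.

\begin{lemma}\label{four}
Every bridge covers two singles. Apart from swaps, every double of rank $k$ is covered by as many singles in $P$ as in $M$.
\end{lemma}
\begin{proof}
For $k=1$, the graph $\Gamma_1$ has only positive edges, so it has none. Otherwise take $j=k-1$ and $N=P_{\le k}$. For a diamond $e$ on the sites, let $\beta_e$ be the number of singles covering its top in $P$, minus that number in $M$.

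By Lemma \ref{terms}, $\langle2,1\rangle=\sum\beta_e$, while $\langle3,2\rangle$ counts the bridges which cover two doubles. So there are no such bridges. Let $T$ count the bridges which cover a double and a single. Using $\sum\beta_e=0$, we get
\begin{equation}\label{beta}
\langle4,2\rangle=\sum_{e\cap f=\emptyset}\beta_e\beta_f-T
=-\Big(\frac12\sum_e\beta_e^2+\sum_{|e\cap f|=1}\beta_e\beta_f\Big)-T,
\end{equation}
the sums being over unordered pairs. By (C2), each branch has at most one negative $\beta_e$. It equals $-1$, and $e$ lies at an end of the path. Hence the bracket is nonnegative, and it vanishes only if all the nonzero $\beta_e$ come from swaps.
\end{proof}

\subsection{Orders five and six}
Let $j=k-2$, or let $j=k-1$ and assume that there is no swap. We use the following terms.
\begin{itemize}
\item[$\bullet$] An element of rank $j+2$ is \emph{wide} if it covers two neighbouring doubles. It lies over three sites. Let $m$ count the covering relations at these sites which do not belong to the two diamonds on them.
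\item[$\bullet$] A \emph{gap} is a pair of neighbouring doubles of rank $j+1$ without a common upper cover.
\item[$\bullet$] A \emph{link} is an element covering two necks of rank $j+2$.
\end{itemize}
Let $D$ be the number of pairs of wide twins, $R$ the number of gaps, and $X$ the number of singles covering a wide element. For a pair of wide twins, let $g\le2$ be the number of gaps which share an element with its pair of lower covers.

\begin{lemma}\label{six}
\begin{itemize}
\item[a)] There are exactly $D$ links.
\item[b)] If $D=0$, then $R=X=0$, and every neck of rank $j+2$ is covered by as many singles as in $M$.
\item[c)] We have
$$
R+X+\sum_{\text{\rm wide twins}}(2+m-g)\le\lambda D,
$$
where $\lambda=9/2$. If $j$ is even or $j\le3$, one may take $\lambda=5/2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $N$ consist of the elements of rank at most $j+2$ common to $P$ and $M$, including one twin from each pair. We list the double poles up to order $q^6$.

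\emph{Step 1: small terms.} Suppose that $|J|\le4$ and $J$ has no wide element. Then $s\le2$. Lemma \ref{terms}(b) excludes a double pole unless $|J|=2$, or $J$ consists of a double, a neck and a single. In these two cases, Lemma \ref{simple} applies if $S$ is empty or has level $1$. If $S$ has a higher level, the cost is at least $3$ over one site, or at least $5$ over two sites, and Lemma \ref{terms}(a) applies. The term of a gap has no double pole either, by Lemma \ref{simple}.

\emph{Step 2: a single $z$ covering a wide $y$.} At level $1$, $z$ gives no double pole up to order $q^7$, by Lemma \ref{simple}. Otherwise the cheapest levels are $2$ on $z$ and $y$, and $1$ on the two lower covers of $y$. They give $-q^6w^2$. At the next order:
\begin{itemize}
\item[$\bullet$] raising a lower cover of $y$ contributes $-1$, in two ways;
\item[$\bullet$] raising $y$ contributes $+1$, and raising $z$ contributes $-1$;
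\item[$\bullet$] the factor $(1-q)^3$ contributes $-3$, and (F) contributes $6+m$.
\end{itemize}
So the double pole is $-q^6\big(1+(1+m)q\big)w^2$.

\emph{Step 3: wide twins.} Upper covers of $y$ in $M$ do not affect this term below order $q^7$. Given the states of its lower covers, let $G$ be the total weight of $y$, and let $G_2$ be that of $y$ with one single above it. Ordering the states of two twins gives
$$
G^2-G=(1+q^{-1})(G_2-G).
$$
By Step 2, a pair of twins contributes $-q^5\big(1+(2+m)q\big)w^2$. Since the twins are interchangeable, Step 2 applies to a single covering either of them.

\emph{Step 4: links.} Let $v$ be a neck of rank $j+2$. Let $m_v$ be the number $m$ of (F) for its two sites, and let $\gamma_v$ count the singles covering $v$. The pole of $v$ is $q^2\big(1+(m_v+\gamma_v-1)q\big)w$. Indeed, raising the double gives $+1$, raising $v$ gives $-1$, raising a site gives $-1$ twice, $(1-q)^2$ gives $-2$, and (F) gives $3+m_v$. Hence a link $y$ over $v,v'$, covered by $\gamma_y$ singles, contributes
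$$
q^5\big(1+(\gamma_y-2+m_v+m_{v'}+\gamma_v+\gamma_{v'})q\big)w^2 .
$$
Two links over the same necks contribute a further $q^6w^2$.

\emph{Step 5: the remaining terms with $|J|=5$ or $6$.} Let $|J|=5$. If $n(J)=2$, then $J$ is generated by a link. If $n(J)=1$, then $t_J=s_J$ unless $J$ contains two wide twins, in which case the contribution to $\langle6,2\rangle$ is $-1$.

Let $|J|=6$ and $n(J)=2$. Either $J$ contains a link, or it is generated by an element covering a neck and a wide element, which contributes $-1$, or it is the union of two sets of size $3$ over disjoint sites. The sets of size $3$ have simple poles $cq^3w$. Here $c=1$ for a gap and $c=-1$ for wide twins. For a neck $v$, the net value $c$ is $\gamma_v$ minus the corresponding number in $M$. Since $\langle3,1\rangle=\sum c=0$, these unions contribute $-Q$, where
$$
Q=\frac12\sum c^2+\sum_{\rm overlapping}cc' .
$$

Now $\langle5,2\rangle=0$ gives a). If $D=0$, a negative $c$ occurs only in a branch $K_n$, where it overlaps nothing. Then $\langle6,2\rangle=0$ forces every $c$, and $X$, to vanish. This proves b).

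For c), consider $0=\langle6,2\rangle-\frac12\langle3,1\rangle$. Each $c$ contributes $-c(c+1)/2\le0$. This equals $-1$ for a gap, and for a staircase neck with $\gamma_v=1$.

The lower covers of twins have no other upper cover. So the adjacent pairs of neighbours have no common upper cover. Two adjacent gaps are impossible, because their common element would be maximal. It follows that overlapping gaps and twins of opposite sign contribute exactly $\sum g$. A neck which overlaps wide twins also overlaps the gap between them, and these two products cancel.

Finally, $\gamma_y\le2$, and $\gamma_v\le1$ for a neck under a link. In a staircase $m_v\le2$, and $\gamma_v$ is cancelled by the contribution $-1$ just found. In $K_n$ we have $m_v=0$. So each link contributes at most $2+2+\frac12$. Staircases have no neck of rank $j+2$ when $j$ is even, and they have $m_v\le1$ when $j=3$. In these cases the bound is $1+1+\frac12$.
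\end{proof}

\begin{cor}\label{below}
No bridge covers two necks, and no single covers a staircase neck of rank $k$. A swap can occur only for $k=6$, at the elements $(3,4)$ and $(2,5)$.
\end{cor}
\begin{proof}
Apply Lemma \ref{six} with $j=k-2$, where $D=0$. The element $(s-1,s+2)$ of a swap is wide unless $s=3$.
\end{proof}

\section{Expansions at low ranks}

\begin{lemma}\label{slim}
A bridge joining two branches covers a staircase neck $(i,i)$ with $i\ge4$. In particular, $k=2i-1\ge7$ when such a bridge exists.
\end{lemma}
\begin{proof}
Suppose that some other bridge $y$ joins two branches. By Lemma \ref{four} and (C3), $\dn y\setminus\{y\}$ consists of two parts. Each is a chain, or an ideal of some $K_a$ with $(k-1)/2\le a\le k-3$ which contains the double. Each part of the second kind adds $a$ to $c(y)$ and changes the sign $(-1)^{|\dn y|}$.

So $c(y)-k^2$ is $0$, or lies in $[1,k-3]$, or lies in $[k-1,2k-6]$, according as there are zero, one or two such parts. Thus $c(y)$ determines the sign. A junction of higher rank has $c\ge(k+1)^2$. A bridge over $(i,i)$ with $i\ge4$ has $c-k^2\ge(i-1)\binom{i-1}2>2k-6$. This contradicts Lemma \ref{rankone}.
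\end{proof}

Now let $2\le j\le(k+1)/2$, and put $d=k+1-j$. A branch is \emph{narrow} if it has only one site. Let $N$ consist of $P_{\le k}$ and of those elements of rank $k+1$ in the other branches which are common to $P$ and $M$ and are not first-row elements.

An \emph{exit} is an element of $N$ with an upper cover outside $N$. An exit is \emph{plain} if it is a first-row element or lies in a narrow branch. Put $\nu(x)=d$ for a plain exit, and $\nu(x)=b(x)-j+1$ for the other exits.

An element $y\notin N$ is \emph{light} if $\dn y\cap N$ lies in one narrow branch, or is the chain below one first-row element. Otherwise $y$ is \emph{heavy}. A heavy $y$ is \emph{deep} in a configuration if $\ell(y)\ge\nu(x)$ for some exit $x<y$.

\begin{lemma}\label{deep}
The configurations without deep elements contribute no pole.
\end{lemma}
\begin{proof}
Fix the states of the heavy elements. They are unbarred, and the remaining sum factors over the branches, each taken with its light elements.

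Consider a narrow branch. Let $e(x)$ be $n$ in state $n$, and $n+r(x)-j$ in state $\bar n$. Among the elements where $e$ is largest, choose a minimal one by a fixed rule. Its bar can be changed while keeping $e$, and this multiplies the weight by $u^{\pm1}$. So the sum is divisible by $\ep$.

In any other branch, the heavy elements impose free conditions. The absence of an element of rank $>k$ is also expressed by a free condition.

It remains to treat the light elements above a first-row exit $x$. Put $\xi=q^n$ if $x$ has state $n$, and $\xi=zq^{k+n}$ if $x$ has state $\bar n$. By the transfer matrices of Lemma \ref{interp}, the sum over the light elements is a polynomial in $\xi$ over $\mathbb Q(q)$, except when $x$ has one of the states $0,\dots,d-2$. Those states are described by free conditions. A chain of length $l$ above $x$ gives a polynomial of degree $l$. Hence every polynomial is a combination of prolongations of the first row, and Theorem \ref{vanish} applies.
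\end{proof}

A deep $y$ above an exit $x$ forces $\ell\ge\min(r-j,\nu)$ on $\dn y$, where $\nu=\nu(x)$. If equality holds and all other levels vanish, the pole order is the number of elements of $\dn y$ of rank $j$, minus the number of rank $j+\nu$. The sign depends only on the rank sizes of $\dn y$. The cost is at least
$$
\varphi(x)=\nu+\sum_{v\le x}\min(r(v)-j,\nu)_+ .
$$
Summing row by row, we find for $x=(s,t)$ in a rectangle, with $s\le t$ and $s\le j+1$, that
\begin{equation}\label{phi}
\varphi(x)=\nu+s\nu(s+\nu-2)/2 .
\end{equation}
If the exit is plain, then $\dn y$ has at least two elements of each rank $j+1,\dots,k$. So the cost is at least $d^2$.

For twins outside the narrow branches we use a sharper bound. In each configuration, regard the twin with the smaller state as the element $x$ of $N$, breaking ties in a fixed way. If the other twin has state $l$, it imposes $\pi(x)\ge l$ or $\pi(x)\ge l+1$. Thus we may treat it as a heavy element above $x$, and a pole caused by it costs at least $\varphi(x)-1$.

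\begin{lemma}\label{noswap}
There is no swap.
\end{lemma}
\begin{proof}
We may assume that $k=6$. Take $j=3$. The single of a swap covers $(2,5)$ and gives a simple pole of cost $12$, with a fixed sign. Plain exits cost at least $16$. All other exits have rank $7$. For them $\varphi\ge18$ in a rectangle, by \eqref{phi}. In a staircase, $\varphi=15,20,20$ at $(4,4),(3,5),(2,6)$. So $\langle12,1\rangle$ counts the swaps, up to sign.
\end{proof}

\begin{lemma}\label{second}
Let $k\ge6$ be even. In a rectangle branch, no single covers a common upper cover of a first-row element of rank $k$ and its neighbour.
\end{lemma}
\begin{proof}
Take $j=2$, so that only rectangles can fail to be narrow. The elements in question have the form $(2,k)$, and $\varphi(2,k)=d^2+d$.

Let $(s,t)$ have rank $k+1$, with $3\le s\le t$. Each of its rows $3,\dots,s$ contributes at least $\binom t2+t-1$ to $\varphi$. This gives
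$$
\varphi(s,t)-(d^2+d)\ge(s-2)\Big(\frac{t^2-3t+4}2-s\Big),
$$
which is at least $2$ for $t\ge5$. Also $\varphi(4,4)=32=d^2+d+2$.

By Lemma \ref{slim}, all bridges are twists. The cheapest possible poles therefore come from twists, at cost $d^2$, from twins at $(2,k)$, at cost $d^2+d-1$, and from singles covering $(2,k)$, at cost $d^2+d$. Any other deep element above a plain exit lies above one of these, or above a non-plain exit, or has two elements of rank $k+1$ below it. In the last case it costs at least $d^2+2d$. Each of the three kinds gives a simple pole with positive sign. So they are excluded one after another.
\end{proof}

\begin{lemma}\label{window}
A bridge joining two branches covers a staircase neck and an element of some $K_a$ above its double.
\end{lemma}
\begin{proof}
By Lemma \ref{slim} we have $k=2i-1\ge7$. Take $j=d=i$. The neck $(i,i)$ has $\nu=1$ for odd $i$, and $\nu=2$ for even $i$. A bridge from it to a first-row element of another branch gives a simple pole, with a fixed sign. Its cost is
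$$
c_0=\lfloor i^2/4\rfloor+i\quad(i\text{ odd}),\qquad c_0=i(i+3)/2-1\quad(i\text{ even}).
$$
We examine the other sources of poles.

Plain exits cost at least $i^2>c_0$. For an exit $(s,t)$ of rank $k+1$ we have $s,\nu\ge2$ and $s+\nu=i+2$. In a rectangle, \eqref{phi} gives $\varphi\ge i^2+2$. In a staircase, $\varphi(i,i+1)=i(i+3)/2+1$. For $s<i$, removing the cells below the diagonal from \eqref{phi} gives
$$
\varphi\ge\nu\Big(1+\frac{si}2-\frac{(2s-1-i)_+^2}4\Big)\ge\min\Big(i^2+2,\ 3+\frac{3i(i+1)}4\Big).
$$
In all these cases $\varphi-1>c_0$.

The top of a branch $K_{i-1}$ has $\nu=1$, and it must have an upper cover. A single covering it gives a simple pole of cost $i$, which nothing can cancel. Otherwise it is joined to a neck $(i,i)$, at cost $\lfloor i^2/4\rfloor+i$. For even $i$ this gives the cheapest simple pole, and for odd $i$ the cheapest double pole. The sign is fixed in each case. So there is no branch $K_{i-1}$.

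A twist at $(i,i)$ has cost $c_0$, but pole order $0$ at that cost. A bridge from $(i,i)$ to an element above the double of some $K_a$ with $a\ge i$ costs more than $c_0$. By Corollary \ref{below}, a neck has no other cover outside $N$. Thus $\langle c_0,1\rangle$ counts, up to sign, the bridges from a neck to a first-row element of another branch. There are none.
\end{proof}

\section{The graph $\Gamma_k$}

In this section $D$, $R$, $X$ and the word ``wide'' refer to $j=k-1$. We say that $k$ is \emph{easy} if $k$ is odd or $k\le4$.

\begin{lemma}\label{easy}
If $k$ is easy, then $D=R=X=0$.
\end{lemma}
\begin{proof}
The lower covers of wide twins cannot form the whole rank level of their branch, by Theorem \ref{match}. Each adjacent pair of neighbours adds $2$ to $m$ if it is a gap, and at least $1$ otherwise. So $2+m-g\ge3$, and Lemma \ref{six}(c) gives $3D\le5D/2$. Now use Lemma \ref{six}(b).
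\end{proof}

\begin{lemma}\label{comps}
Every nontrivial component of $\Gamma_k$ is of one of the following two kinds.
\begin{itemize}
\item[$\bullet$] \emph{Short:} a path $b,a,c$ with $h(b,a)=1$ and $h(a,c)=-1$.
\item[$\bullet$] \emph{Long:} a path $a_0,a_1,a_2$ with weights $+1$, together with edges $a_1c_1$ and $a_2c_2$ of weight $-1$. Here $a_0$ lies in some $K_a$, while $a_1,a_2$ are the two ends of a staircase rank level, and $k\ge7$ is odd.
\end{itemize}
\end{lemma}
\begin{proof}
First let the component lie in one branch. It is then a path or a cycle. Its signs alternate, since every element has one or two upper covers, and interior elements are covered neither by singles nor by bridges. The weights sum to zero, and the coefficient of $W^2$ in $\mu$ is $-\frac12\sum h^2-\sum_{\rm adjacent}hh'$. For a path with $E$ edges of weight $\pm1$, this equals $E/2-1$. It is positive for a cycle, and when a doubled twist gives an edge of weight $2$. So the component is short.

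Now let the component meet several branches. Then $k\ge7$ is odd, and Lemma \ref{easy} shows that there are no twins. The negative edges are pendant, and they are attached at single ends of staircases. The positive edges form a connected graph on $e$ such ends and $p\ge1$ elements of branches $K_a$. As the weights sum to zero, we have $p=1$, the positive edges form a path, and each of the $e$ ends has a pendant edge.

Put $g_m=\sum_{l\le m}(-W)^l$. If the element of $K_a$ were interior to the path, then $\mu$ would be
$$
g_mg_{m'}+W(g_{m-1}g_{m'}+g_mg_{m'-1}),\qquad m,m'\ge1,
$$
which has degree $m+m'$. So this element is an end of the path, and the component is short or long.
\end{proof}

For the rest of this section we expand at $j=k$. For a diamond $e$ on $P_k$ with $h(e)=0$, let $\beta_e$ be the number of singles covering its top, minus the number of elements whose only upper cover is its bottom. For a short component, let $\beta_b$ and $\beta_c$ be the values on the diamonds of weight $0$ at $b$ and at $c$. We put $\beta_b=0$ or $\beta_c=0$ if that diamond does not exist, or if it joins $b$ to $c$.

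\begin{lemma}\label{first}
There is no long component. No element of rank $k+2$ covers two doubles that are not neighbours. Moreover,
$$
\sum_{\text{\rm short}}(\beta_c-\beta_b-1)\ge0,
$$
and $\beta_e=0$ on any diamond which joins two components.
\end{lemma}
\begin{proof}
Put $W=qw$ and write $\Phi_P=1+qf(W)+O(q^2)$. The polynomial $f$ must be constant. By Lemma \ref{sink}, it is a sum over the pieces whose cost exceeds their pole order by one. Each is multiplied by $\mu$ of the graph obtained from $\Gamma_k$ by deleting its sites. The pieces and their weights are as follows.
\begin{itemize}
\item[(i)] A site, an element adjacent to one site, or the constant term of an element adjacent to two sites. The weight is constant. It totals $-3$ on a diamond with $h=0$.
\item[(ii)] An element adjacent to two sites, with one further unit of cost. The weight is a multiple of $W$. It totals $\beta_eW$ on a diamond with $h=0$.
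\item[(iii)] Two such elements on the same side, sharing one site. The weight is $-W$ above and $+W$ below.
\item[(iv)] An excited site together with two or more edges $e$ of $\Gamma_k$ at it. The weight is $\prod(-h(e)W)$.
\item[(v)] An element of rank $k+2$ covering two doubles with no common site. The weight is $W^2(1+W)$.
\end{itemize}
Pieces (iii) made of two diamonds with $h=0$ cancel in pairs.

For a short component, deleting $b$ leaves $\mu=1-W$, deleting $c$ leaves $1+W$, and deleting $a$, or both $b$ and $c$, leaves $1$. Apart from (v), its contribution in degrees $\ge2$ is therefore $(\beta_c-\beta_b-1)W^2$. There is one exception. A diamond $e$ may join the vertices $c,c'$ of two components. Then (i) and (iii) add $(-3+2)W^2$, and (ii) adds $\beta_eW^3$. In this case $e$ is interior, so $\beta_e\ge0$.

For a long component, the diamonds at $c_1$ and $c_2$ have $\beta=0$, because $X=0$. So its only terms of degree $\ge3$ come from (iv) at $a_1$. They are $W^3$ from all three edges, and $W^3$ from $-W^2(1-W)$ on the edges to $a_0$ and $c_1$.

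Apply the functional $L(f)=f_3-f_4+f_5-\cdots$, where $f_N$ is the coefficient of $W^N$. We have $L(W^2p)=p(0)-p(-1)$. So each piece (v) contributes $1$, each long component contributes $2$, and each exceptional diamond contributes $\beta_e$. Since $L(f)=0$, there is no piece (v), there is no long component, and these $\beta_e$ vanish. The inequality now follows from $f_2=0$.
\end{proof}

\begin{prop}\label{trivial}
The graph $\Gamma_k$ has no edges.
\end{prop}
\begin{proof}
\emph{Suppose first that $k\ge6$ is even.} Every component is short and lies in one branch, and $\beta_b\ge0$. Let $e$ be the diamond at $c$. Its top is wide unless its other site is a single.

In the latter case, the branch is a rectangle. Indeed, in a staircase $b$ would be the other end of the rank level, which is a double covered by a neck and so lies on no positive edge. Then $\beta_c=0$ by Lemma \ref{second}. Hence, by Lemma \ref{first}, $X$ is at least the number of components, which is at least $D$.

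Consider a pair of wide twins. If its negative edge is a gap, then $m\ge2$, and this gap belongs to no other pair. Otherwise the branch is $[3]\times[n]$ and $g=0$. Both outer sites then have a further covering relation, so again $m\ge2$. Lemma \ref{six}(c) now gives $4D+X\le9D/2$. Thus $X\le D/2$, and there is no component.

\emph{Now suppose that $k$ is easy.} By Lemma \ref{easy}, twins can occur only over a rank level with three elements. Whenever $\beta_c$ is defined by a diamond, the top of that diamond is wide. So $\beta_c=0$. Also $\beta_b\ge-1$. By Lemma \ref{first}, every component has $\beta_b=-1$.

Thus every component comes from a twist $y$ in a staircase with $k\ge7$. The site $b$ is the neck, and $a$ is the first-row element. Let $b'$ be the neighbour of $b$. Let $\gamma$ and $\eta$ count the singles covering $y$ and $a$. We show that $\langle4,2\rangle<0$ if there is a component. By the regularity argument of Lemma \ref{terms}(a), the contributions are the following.

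\emph{(1) Products of simple poles of order $q^2$.} The pairs $ab$ and $ac$ have poles $qw(1+(\gamma-3)q)$ and $-qw(1-3q)$, multiplied by equal first-order factors from the adjacent elements. The pair $b'b$ has the pole $-q^2w$. So the branch has the total pole $(\gamma-1)q^2w$. Since $\langle2,1\rangle=0$, the computation in \eqref{beta} bounds these products by $-\frac12(\gamma-1)^2$ for each component.

\emph{(2) Double poles on $b',b,a,c$.} There are three.

The pairs $b'b$ and $ac$ give $q^3(1-4q)(1-3q)w^2$. The two adjacent diamonds each have one frozen site, so this becomes $q^3(1-9q)w^2$.

The excited site $a$, with both of its edges, gives $-q^3(1+(\gamma-4)q)w^2$. Here raising either of the two elements gives $-1$, raising $a$ gives $+1$, and $(1-q)^3$ gives $-3$. The diamonds on $b'b$ and at $c$ give $-1$ each, the other diamond at $b'$ gives $-3$, and a single over $a$ gives $+1$. So this becomes $-q^3(1+(\gamma+\eta-9)q)w^2$.

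The excited site $b$, with the pairs $b'b$ and $ab$, gives $-q^4w^2$.

The sum is $-(1+\gamma+\eta)q^4w^2$. When $k=7$, the two outer diamonds coincide, and the sum is $-(2+\gamma+\eta)q^4w^2$.

\emph{(3) Elements of rank $k\pm2$ over three sites.} Such an element has the pole $-q^3w$ above and $+q^3w$ below. It is multiplied by $-qw$ if its sites meet the component only in $b$, and by $+qw$ if they meet it only in $c$. By Lemma \ref{terms}(c), it also contributes $-1$ by itself if it covers a double and a single that are not neighbours. Elements of this last kind thus contribute at most $0$ in total.

At $b$, the other elements are one below and at most two above, so they contribute at most $1$. At $c$, the element below contributes at most $1$. The top of the diamond at $c$ has an upper cover. This cover is not a single, as $\beta_c=0$, and it is not a piece (v). So it lies over three sites and contributes at most $-1$, unless these sites include $b$ and it covers two neighbours. In that case $k=7$, and the element below contributes $0$.

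Altogether, each component contributes at most $-\gamma-\frac12(\gamma-1)^2<0$. This contradicts \eqref{nopole}.
\end{proof}

\section{A proof of Theorem \ref{main}}

Classical posets are Gaussian by \cite{Pr}. They are self-dual and have no ideal of type $E$. So it suffices to show that b) implies a).

Let $P$ have $n$ ranks. We prove by induction that $P_{\le k}=M_{\le k}$ for a disjoint union $M$ of classical posets. This is clear for $k=1$. Assume it for some $k\le n$.

If $k<n$, Proposition \ref{trivial} shows that the doubles of rank $k+1$ are exactly the common upper covers of neighbours, one for each pair. Hence a first-row element of rank $k$ is covered by at most one single, unless its branch is a chain.

Suppose that a branch is $Y(a;1,1)$. Since $P$ has no lower ideal of type $E$, neither of its two maximal elements is covered by a single if $a\ge3$, and at most one is if $a=2$. We can therefore choose $M$ anew, with the same $M_{\le k}$, so that $P$ and $M$ have the same first-row elements of rank $k+1$. For $k=n$, we simply choose $M$ without such elements.

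A lower ideal of size at most $k+1$ which meets rank $k+1$ is a chain. Consequently $Z_P(0)\equiv Z_M(0)\pmod{q^{k+2}}$. Both posets satisfy \eqref{gauss}, so
$$
\prod_{i}(1-q^i)^{-|P_i|}\equiv\prod_i(1-q^i)^{-|M_i|}\pmod{q^{k+2}} .
$$
It follows that $|P_{k+1}|=|M_{k+1}|$.

If $k<n$, every element of $M_{k+1}$ has a counterpart in $P$. We have seen this for doubles and for first-row elements. For necks it follows from Lemmas \ref{four} and \ref{noswap}. The remaining elements cover a single above the double of some $K_a$. That single has an upper cover in $P$, which is a single because $\Gamma_k$ has no edges. The two rank levels have the same size, so $P_{\le k+1}=M_{\le k+1}$.

If $k=n$, we get $M_{n+1}=\emptyset$, so $P=M$. Since $P$ is connected, it is a classical minuscule poset. \hfill\qed

\end{document}
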